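# A short proof of the limit theorem for extended mean field control, without non-degeneracy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Djete proved that the extended mean field control problem is equivalent to a controlled Fokker–Planck problem, and that it is the limit of the $N$-agent problem. We give a short, self-contained proof of both theorems, and remove the assumption that the volatility is non-degenerate. One explicit coupling turns any approximate solution of the Fokker–Planck equation into a control that tracks it.

## 1. The theorem

Fix $T>0$, integers $n\ge1$ and $\ell\ge0$, exponents $2\le p<q$, a matrix $\sigma_0\in\mathbb R^{n\times\ell}$, a compact metric space $U$ and a point $u_0\in U$. Product spaces carry the sum metric, and $\mathcal W$ always denotes the $p$-Wasserstein distance. Put
$$\mathcal P=\mathcal P_p(\mathbb R^n),\qquad \mathcal P^U=\mathcal P_p(\mathbb R^n\times U),\qquad \mathcal C=C([0,T];\mathcal P).$$
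Write $\bar m$ for the first marginal of $m\in\mathcal P^U$, and $M_r(\pi)=\int|x|^r\pi(dx)$.

**Assumption.** The functions
$$(b,\sigma,L):[0,T]\times\mathbb R^n\times\mathcal C\times\mathcal P^U\times U\to\mathbb R^n\times\mathbb R^{n\times n}\times\mathbb R,\qquad g:\mathbb R^n\times\mathcal C\to\mathbb R$$
are continuous, and $(b,\sigma,L)(t,x,\mu,m,u)$ depends on $\mu$ only through $\mu_{t\wedge\cdot}$. The functions $b,\sigma$ are bounded, and Lipschitz in $(x,\mu,m)$ uniformly in $(t,u)$. Finally,
$$|L(t,x,\mu,m,u)|+|g(x,\mu)|\le C\big(1+|x|^p+\sup_sM_p(\mu_s)+M_p(\bar m)\big).$$

This is Assumption 2.1 of [1] without the condition $\sigma\sigma^\top\ge\theta I_n$.

Let $\mathbb M$ be the set of measures $\Lambda=\Lambda_t(dm)\,dt$ on $[0,T]\times\mathcal P^U$ with Lebesgue first marginal and finite $p$-th moment. It is metrized by $\mathcal W$ after normalization. Let $\Omega=\mathcal C\times\mathbb M\times C([0,T];\mathbb R^\ell)$, with coordinates $(\mu,\Lambda,B)$. For $P\in\mathcal P_p(\Omega)$ put $\mathcal J(P)=\mathbb E^PJ$, where
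$$J=\int\langle L(t,\cdot,\mu,m,\cdot),m\rangle\,\Lambda(dt,dm)+\langle g(\cdot,\mu),\mu_T\rangle .$$
We identify a pair of processes $\Theta=(\mu_t,m_t)_{t\le T}$ with the $\Omega$-valued variable $(\mu,\delta_{m_t}(dm)\,dt,B)$.

**The $N$-agent problem.** Take initial states $\xi^i\sim\nu^i$ and Brownian motions $W^1,\dots,W^N$ in $\mathbb R^n$ and $B$ in $\mathbb R^\ell$, all independent. Controls $\alpha^1,\dots,\alpha^N$ are $U$-valued and predictable for the filtration generated by all of these. The states solve
$$dX^i_t=b(t,X^i_t,\mu^N,m^N_t,\alpha^i_t)\,dt+\sigma(t,X^i_t,\mu^N,m^N_t,\alpha^i_t)\,dW^i_t+\sigma_0\,dB_t,\qquad X^i_0=\xi^i,$$
where $m^N_t=\frac1N\sum_i\delta_{(X^i_t,\alpha^i_t)}$ and $\mu^N_t=\bar m^N_t$. An *$N$-agent law* is the law of such a pair $(\mu^N,m^N)$. The value $V^N(\nu^1,\dots,\nu^N)$ is the supremum of $\mathcal J$ over these laws.

**The mean field problem.** Take $\xi\sim\nu$ and Brownian motions $W,B$, all independent. A *strong control* $\alpha$ is $U$-valued and predictable for their filtration. The state solves
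$$dX_t=b(t,X_t,\mu^\alpha,m^\alpha_t,\alpha_t)\,dt+\sigma(t,X_t,\mu^\alpha,m^\alpha_t,\alpha_t)\,dW_t+\sigma_0\,dB_t,\qquad X_0=\xi,\tag{1}$$
where $m^\alpha_t=\mathrm{Law}(X_t,\alpha_t\mid B_{t\wedge\cdot})$ and $\mu^\alpha_t=\bar m^\alpha_t$. Let $\mathcal S(\nu)$ be the set of laws of $\Theta^\alpha=(\mu^\alpha,m^\alpha)$, and put $V_S(\nu)=\sup_{\mathcal S(\nu)}\mathcal J$. Both state equations are well posed by Picard iteration.

**The Fokker–Planck problem.** Let $\mathcal Lf=b\cdot\nabla f+\frac12\sigma\sigma^\top:\nabla^2f$. For $f\in C^2_b(\mathbb R^n)$ define on $\Omega$
$$R_t(f)=\langle f(\cdot-\sigma_0B_t),\mu_t\rangle-\langle f,\mu_0\rangle-\int_0^t\!\!\int\big\langle\mathcal L[f(\cdot-\sigma_0B_s)](s,\cdot,\mu,m,\cdot),m\big\rangle\,\Lambda_s(dm)\,ds .$$
The set $\mathcal V(\nu)$ of *measure-valued rules* consists of the laws on $\Omega$ under which:

- $B$ is a Brownian motion for the filtration $\sigma(\mu_{t\wedge\cdot},\Lambda|_{[0,t]},B_{t\wedge\cdot})$;
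- almost surely, $\mu_0=\nu$ and $R_t(f)=0$ for all $t$ and $f$;
- almost surely, $\bar m=\mu_t$ for $\Lambda$-almost every $(t,m)$.

Put $V_V(\nu)=\sup_{\mathcal V(\nu)}\mathcal J$. In [1] no moment condition is imposed on rules in advance. The proof of Lemma 2 shows that this makes no difference.

**Theorem 1.** *Under the Assumption:*

**(a)** *Let $M_q(\nu)<\infty$. Then $\mathcal V(\nu)$ is convex and compact in $\mathcal P_p(\Omega)$, and the finite convex combinations of elements of $\mathcal S(\nu)$ are dense in it. If $\ell\ge1$, then $\mathcal S(\nu)$ itself is dense. Consequently $V_S(\nu)=V_V(\nu)$, and some rule attains this value.*

**(b)** *Let $\nu_N=\frac1N\sum_{i\le N}\nu^i$ and suppose $\sup_NM_q(\nu_N)<\infty$. Then*
$$\lim_{N\to\infty}\big|V^N(\nu^1,\dots,\nu^N)-V_S(\nu_N)\big|=0 .$$

This contains Theorems 3.1 and 3.3 of [1], where $q$ is called $p'$. For $\ell=0$, [1] approximates a rule by mixtures $\int_0^1P_z\,dz$ with $P_z\in\mathcal S(\nu)$. Finite convex combinations are of that form.

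## 2. Previous work and what is new

When the coefficients do not involve the law of the control, the limit theorem is due to Lacker [11] and, with common noise, to Djete, Possamaï and Tan [4].

Djete [1] proved Theorem 1 for uniformly non-degenerate $\sigma$. To my knowledge his is the only proof at this level of generality. It has four stages:

1. Mollify the Fokker–Planck equation, and prove uniqueness for the mollified equation by parabolic theory.
2. Remove the mollification using Krylov's estimate and the equivalence of the occupation measure with Lebesgue measure.
3. Build an auxiliary particle system with corrected coefficients, and pass from it to weak McKean–Vlasov controls.
4. Apply two approximation results of [4], to reach strong controls and then $N$ agents.

Related results concern other settings. Laurière and Tangpi [14] obtain rates for constant volatility under structural conditions. Motte and Pham [15] work in discrete time. Djete treats closed-loop controls in [2], and controlled interactions with uncontrolled non-degenerate volatility in [3]. The superposition principle of [12] represents a rule by a weak solution with averaged coefficients, but does not supply a strong control.

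The closest work in spirit is by Munoz [16], who obtains sharp rates by shadowing the empirical measure with a repeatedly recoupled flow. His volatility is constant, the law of the control is absent, and his estimate relies on the smoothing of the heat flow.

**What is new.** One explicit estimate, Proposition 5, replaces stages 1–3, and stage 4 reduces to short direct arguments. We use no PDE theory, no uniqueness or superposition theorem for Fokker–Planck equations, and no result of [1] or [4]. Theorem 1 for degenerate $\sigma$ also appears to be new.

**The idea.** To track a flow of measures, take an Euler step of length $h$ and then correct the state so that it has exactly the prescribed law. The obvious bound on each correction is about $\sqrt h$, which is too large to sum over $T/h$ steps. After convolution with a Gaussian of width $\varepsilon$, however, the two laws differ by $o(h)$ in total variation. So, outside a rare event, the $k$-th correction can be realized as a difference $G_k-G_{k+1}$ of Gaussian vectors of size $\varepsilon$. These corrections telescope.

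**Borrowed ideas.** Measure-valued rules are Djete's. Mollifying a Fokker–Planck equation is classical [6, 7], and our one-step estimate is of Lindeberg type. Following a guide process goes back to Krasovskii and Subbotin [10], and chattering is standard [5]. Controls are copied through optimal couplings in [15, 16], and [16] also freezes the agents' noises. Translating away the common noise is from [13]. Using an initial piece of Brownian motion for randomization is from [4].

## 3. Preliminaries

Constants $C$ depend only on the data fixed in Section 1. We allow progressive controls and completed filtrations, since such controls agree almost everywhere with predictable ones.

Besides basic stochastic calculus, including the Burkholder–Davis–Gundy (BDG) inequality, we use two groups of textbook facts about Polish spaces.

**(T1)** Convergence in $\mathcal W$ is equivalent to convergence of the integrals of all continuous functions with growth of order $p$. It is also equivalent to weak convergence with uniformly integrable $p$-th moments [17, Definition 6.8 and Theorem 6.9]. In particular, the sets $\{\pi:M_q(\pi)\le M\}$ and $\{m:M_q(\bar m)\le M\}$ are compact.

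**(T2)** There is a Borel map $\chi$ such that $\chi(\lambda,\zeta)$ has law $\lambda$ when $\zeta$ is uniform on $[0,1]$ [8, Lemma 3.22]. Disintegrations can be chosen jointly Borel in the conditioning variable and the measure [9, Chapter 1]. Optimal plans for a continuous nonnegative cost can be chosen Borel in the marginals [17, Corollary 5.22].

Apply (T2) to the cost $|a-y|^p$ between $a\sim\pi$ and $(y,u)\sim m$. We obtain a Borel map $\Gamma$ such that, if $A\sim\pi$ and $\zeta$ is an independent uniform variable, then
$$(Y,\alpha)=\Gamma(\pi,m,A,\zeta)\ \text{ has law } m,\qquad \|Y-A\|_p=\mathcal W(\pi,\bar m).\tag{2}$$

**Continuity.** If $\Phi$ is continuous with growth of order $p$, then so is $(y,\lambda)\mapsto\int\Phi(y,z)\lambda(dz)$, by (T1) applied to $\delta_y\otimes\lambda$. Hence $J$ is continuous with growth of order $p$, and $\mathcal J$ is continuous on $\mathcal P_p(\Omega)$. Since $\Lambda$ does not charge $\{t\}\times\mathcal P^U$, the restriction $\Lambda\mapsto\Lambda|_{[0,t]}$ is continuous. So each $R_t(f)$ is bounded and continuous on $\Omega$.

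**Removing $\sigma_0$.** Replace every state $X_t$ by $X_t-\sigma_0B_t$, and translate all measures accordingly. This induces a homeomorphism of $\Omega$ that preserves the filtration. The map and its inverse have linear growth, so it also induces a homeomorphism of $\mathcal P_p(\Omega)$.

The new $b,\sigma$ depend continuously and non-anticipatively on $B$. They have the same bounds and the same Lipschitz constants in $(x,\mu,m)$. The new $J$ is still continuous with growth of order $p$. *From now on we therefore take $\sigma_0=0$, and suppress the dependence of the coefficients on $B$.*

Since $B$ is independent of $(\xi,W)$, conditioning on $B_{t\wedge\cdot}$ in (1) is the same as conditioning on all of $B$. Thus (1) can be solved with the path of $B$ frozen. Itô's formula then gives $\mathcal S(\nu)\subset\mathcal V(\nu)$.

Write $w_h(\mu)=\sup_{|t-s|\le h}\mathcal W(\mu_s,\mu_t)$.

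**Lemma 2 (compactness).** *The set $\mathcal V_M=\bigcup\{\mathcal V(\nu):M_q(\nu)\le M\}$ is compact. Each $\mathcal V(\nu)$ is closed and stable under mixtures. There are a constant $M'$ and a function $\omega$ with $\omega(0+)=0$ such that, under every $P\in\mathcal V_M$, almost surely*
$$\sup_tM_q(\mu_t)\le M',\qquad w_h(\mu)\le\omega(h)\ \text{ for all }h.\tag{3}$$

*Proof.* Let $\psi=(1+|x|^2)^{q/2}$ and $f_a=\psi/(1+\psi/a)$. Then $f_a\in C^2_b$ and $|\nabla f_a|+|\nabla^2f_a|\le Cf_a$, uniformly in $a>0$. The equation $R_t(f_a)=0$ and Gronwall's lemma give $\langle f_a,\mu_t\rangle\le C\langle\psi,\nu\rangle$. Letting $a\to\infty$ proves the first bound in (3).

The metric $d(\pi,\pi')=\sup\{\langle f,\pi-\pi'\rangle:\|f\|_{C^2}\le1\}$ is at most $\mathcal W$. It is therefore uniformly equivalent to $\mathcal W$ on the compact set $\{M_q\le M'\}$. The equation gives $d(\mu_s,\mu_t)\le C|t-s|$, which proves the second bound.

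By Arzelà–Ascoli, $\mu$ lies in a fixed compact set. So does $\Lambda$, because it is carried by the compact set
$$\mathcal K=[0,T]\times\{m:M_q(\bar m)\le M'\}.$$
Since $B$ has the Wiener law, $\mathcal V_M$ is relatively compact by (T1).

The initial condition passes to limits, because $\{M_q\le M\}$ is compact. The other conditions on a rule say that $B$ has the Wiener law and that
$$\mathbb E|R_t(f)|=0,\qquad \mathbb E\int1\wedge\mathcal W(\bar m,\mu_t)\,\Lambda(dt,dm)=0,\qquad \mathbb E[\phi\,\phi']=0 .$$
Here $\phi$ is any bounded continuous function of $(\mu_{t\wedge\cdot},\Lambda|_{[0,t]},B_{t\wedge\cdot})$, and $\phi'$ is any bounded continuous function of $(B_s-B_t)_{s\ge t}$ with Wiener mean zero. Each of these conditions prescribes the mean of a bounded continuous function, so each is preserved by limits and by mixtures. ∎

**Lemma 3 (law of large numbers).** *Let $\hat m$ be the empirical measure of $N$ independent points of $\mathbb R^n\times U$ whose laws have average $m$, with $M_q(\bar m)\le M$. Then $\mathbb E\,\mathcal W^p(\hat m,m)\le\delta_N(M)$, where $\delta_N(M)\to0$ as $N\to\infty$.*

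*Proof.* For $a\ge1$, choose a Borel map $\Pi$ with finite range that moves each point with $|x|\le a$ by at most $1/a$ and sends all other points to $(0,u_0)$. Both $\mathcal W^p(m,\Pi_\#m)$ and $\mathbb E\,\mathcal W^p(\hat m,\Pi_\#\hat m)$ are at most $a^{-p}+CMa^{p-q}$.

Each weight of $\Pi_\#\hat m$ has variance at most $1/N$, and its mean is the corresponding weight of $\Pi_\#m$. Hence $\mathbb E\,\mathcal W^p(\Pi_\#\hat m,\Pi_\#m)\le C_aN^{-1/2}$. Let $N\to\infty$ and then $a\to\infty$. ∎

Finally, let $\hat\mu$ be the empirical measure process of $N$ Itô processes whose coefficients obey the same bounds as $b,\sigma$. Apply BDG on $[0,T]$ and on each interval of a grid of mesh $h\le1$. This gives
$$\mathbb E\sup_tM_q(\hat\mu_t)\le C\big(1+\mathbb EM_q(\hat\mu_0)\big),\qquad \mathbb E\,w_h(\hat\mu)^q\le Ch^{q/2-1}.\tag{4}$$
The last exponent is positive because $q>2$.

## 4. Tracking a flow

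Fix $\varepsilon\in(0,1]$, and let $\gamma$ denote both the law $N(0,\varepsilon^2I_n)$ and its density.

**Lemma 4 (exchanging Gaussian noise).** *There is a Borel map $\Psi$ with the following property. Let $\lambda,\pi\in\mathcal P$, let $S\sim\lambda*\gamma$, and let $\zeta$ be an independent uniform variable. Then $(A,G)=\Psi(\lambda,\pi,S,\zeta)$ has law $\pi\otimes\gamma$, and*
$$\mathbb P(A+G\ne S)\le\|(\lambda-\pi)*\gamma\|_{L^1}.$$

*Proof.* The densities $\phi=\lambda*\gamma$ and $\psi=\pi*\gamma$ are positive. Put $S'=S$ with probability $1\wedge(\psi/\phi)(S)$, and otherwise draw $S'$ from the density proportional to $(\psi-\phi)^+$. This is the usual maximal coupling: $S'$ has density $\psi$, and $\mathbb P(S'\ne S)=\frac12\|\phi-\psi\|_{L^1}$.

Given $S'$, draw $A$ from $\gamma(S'-a)\pi(da)/\psi(S')$, and put $G=S'-A$. Then $(A,S')$ has law $\pi(da)\gamma(s-a)\,ds$, so $(A,G)\sim\pi\otimes\gamma$. All these kernels are Borel in $(\lambda,\pi,S)$, so (T2) provides $\Psi$. ∎

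A *seed* is a random variable $\eta$ with values in a Polish space, independent of $(\xi,W,B)$.

A *flow* is a pair $\Theta=(\mu,m)$, progressive for the filtration $\sigma(\eta,B_{t\wedge\cdot})$, with $\mu\in\mathcal C$, $m_t\in\mathcal P^U$ and $\bar m_t=\mu_t$. It need not satisfy any equation. Its defect is
$$R_t(f)=\langle f,\mu_t-\mu_0\rangle-\int_0^t\langle\mathcal Lf(s,\cdot,\mu,m_s,\cdot),m_s\rangle\,ds .$$
For two flows put
$$\Delta(\Theta,\Theta')=\sup_t\mathcal W^p(\mu_t,\mu'_t)+\int_0^T\mathcal W^p(m_t,m'_t)\,dt .$$
Then $\mathcal W^p(\mathrm{Law}\,\Theta,\mathrm{Law}\,\Theta')\le C\,\mathbb E\Delta(\Theta,\Theta')$.

A *seeded control* is a control that may also depend on $\eta$. For each value of $\eta$ it is a strong control. Solving (1) with laws conditioned on $\eta$ as well gives a flow $\Theta^\alpha$. The law of this flow is a mixture of elements of $\mathcal S(\nu)$, so it belongs to $\mathcal V(\nu)$ and has reward at most $V_S(\nu)$.

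**Proposition 5 (tracking).** *Let $\nu\in\mathcal P$, and let $\Theta=(\mu,m)$ be a flow with $M_*=1+\sup_tM_q(\mu_t)<\infty$. Let $h=T/K\le1$ for an integer $K\ge2$, and let $t_k=kh$. Put*
$$w=w_h(\mu),\qquad r_t=\int_{\mathbb R^n}\big|R_t(\gamma(z-\cdot))\big|\,dz,\qquad \rho=\varepsilon^{-3}(\sqrt h+w)+\sum_{k=1}^Kr_{t_k},$$
$$\kappa=\mathcal W^p(\nu,\mu_0)+w^p+h+\varepsilon^p+M_*^{p/q}\rho^{1-p/q}.$$
*There is a seeded control $\alpha$ for the initial law $\nu$, equal to $u_0$ on $[0,h]$, such that $\Delta(\Theta^\alpha,\Theta)\le C\kappa$ almost surely.*

*Proof.* Freeze $(\eta,B)$, so that the flow is deterministic. In this proof all laws, expectations and norms refer to $(\xi,W)$.

**Step 1. The construction.** Put $\alpha=u_0$ on $[0,h]$. From $W_h$ extract a vector $G_1\sim\gamma$ and uniform variables $\zeta_k,\zeta'_k$ for $0\le k<K$, all independent. They are independent of $\xi$ and of the increments of $W$ after time $h$. By (2), there is a function $A_1$ of $(\xi,\zeta_0)$ with
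$$A_1\sim\mu_{t_1},\qquad \|A_1-\xi\|_p=\mathcal W(\nu,\mu_{t_1}).$$
Start a guide process $Z$ at $Z_{t_1}=A_1$.

Let $1\le k<K$, and suppose that $Z_{t_k}$ and $(A_k,G_k)\sim\mu_{t_k}\otimes\gamma$ have been built. For $t\in(t_k,t_{k+1}]$ define
$$(Y_t,\alpha_t)=\Gamma(\mu_{t_k},m_t,A_k,\zeta_k),\qquad (b_t,\sigma_t)=(b,\sigma)(t,Y_t,\mu,m_t,\alpha_t),$$
$$Z_t=Z_{t_k}+\int_{t_k}^tb_s\,ds+\int_{t_k}^t\sigma_s\,dW_s,\qquad \tilde Y_t=A_k+Z_t-Z_{t_k}.$$
Let $\lambda_k$ be the law of $\tilde Y_{t_{k+1}}$, and put
$$(A_{k+1},G_{k+1})=\Psi\big(\lambda_k,\ \mu_{t_{k+1}},\ \tilde Y_{t_{k+1}}+G_k,\ \zeta'_k\big).$$

The variables $\zeta_k,\zeta'_k$ and the increments of $W$ after $t_k$ are independent of $(A_k,G_k)$. The vector $\tilde Y_{t_{k+1}}$ is a function of $A_k$, $\zeta_k$ and these increments, so it is independent of $G_k$. Hence $\tilde Y_{t_{k+1}}+G_k\sim\lambda_k*\gamma$. Lemma 4 gives $(A_{k+1},G_{k+1})\sim\mu_{t_{k+1}}\otimes\gamma$, and the induction continues.

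By (2) and BDG, for all $t>h$,
$$(Y_t,\alpha_t)\sim m_t,\qquad \|\tilde Y_t-Y_t\|_p\le w+C\sqrt h.\tag{5}$$

The control is admissible. Indeed, $\Gamma$ and $\Psi$ are Borel, and as a function of the frozen variables $\lambda_k$ is the conditional law of $\tilde Y_{t_{k+1}}$ given $(\eta,B_{t_{k+1}\wedge\cdot})$. By induction, $(A_k,G_k)$ is a measurable function of $(\eta,\xi,W_{t_k\wedge\cdot},B_{t_k\wedge\cdot})$. So $\alpha$ is a seeded control.

**Step 2. The error in one step.** Let $f$ be Borel with $|f|\le1$, and put $F=f*\gamma$. Itô's formula gives
$$\langle F,\lambda_k-\mu_{t_k}\rangle=\int_{t_k}^{t_{k+1}}\mathbb E\Big[b_t\cdot\nabla F(\tilde Y_t)+\tfrac12\sigma_t\sigma_t^\top:\nabla^2F(\tilde Y_t)\Big]dt .$$
Since $(Y_t,\alpha_t)\sim m_t$, the definition of the defect gives
$$\langle F,\mu_{t_{k+1}}-\mu_{t_k}\rangle=\int_{t_k}^{t_{k+1}}\mathbb E\Big[b_t\cdot\nabla F(Y_t)+\tfrac12\sigma_t\sigma_t^\top:\nabla^2F(Y_t)\Big]dt+R_{t_{k+1}}(F)-R_{t_k}(F).$$
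Both $\nabla F$ and $\nabla^2F$ are $C\varepsilon^{-3}$-Lipschitz, and $|R_t(F)|\le r_t$ by Fubini's theorem. Subtract the two identities, use (5), and take the supremum over $f$:
$$\|(\lambda_k-\mu_{t_{k+1}})*\gamma\|_{L^1}\le C\varepsilon^{-3}h(\sqrt h+w)+r_{t_k}+r_{t_{k+1}}.\tag{6}$$

**Step 3. Telescoping.** Sum (6) over $k$ and apply Lemma 4. Outside an event of probability at most $C\rho$,
$$A_{k+1}+G_{k+1}=A_k+G_k+Z_{t_{k+1}}-Z_{t_k}\qquad\text{for all }1\le k<K.$$
Since $Z_{t_1}=A_1$, outside that event we have
$$A_k-Z_{t_k}=G_1-G_k\qquad\text{for all }k.$$
On the exceptional event we use Hölder's inequality and the bound $\|A_k-Z_{t_k}\|_q^q\le CM_*$. This gives
$$\|A_k-Z_{t_k}\|_p^p\le C\varepsilon^p+CM_*^{p/q}\rho^{1-p/q}.$$
For $t\in(t_k,t_{k+1}]$ we have $\tilde Y_t-Z_t=A_k-Z_{t_k}$. So (5) yields
$$\|Y_t-Z_t\|_p^p\le C\kappa\qquad\text{for all }t>h.\tag{7}$$

**Step 4. Gronwall's lemma.** Let $X$ solve (1) with the control $\alpha$. For $s\le h$ we have $\|X_s-\xi\|_p\le C\sqrt h$, so
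$$\|X_h-Z_h\|_p^p+\sup_{s\le h}\mathcal W^p(\mu^\alpha_s,\mu_s)\le C\kappa .$$
Put $e(t)=\sup_{h<s\le t}\|X_s-Y_s\|_p^p$, which is finite. For $t>h$, the pairs $(X_t,\alpha_t)$ and $(Y_t,\alpha_t)$ couple $m^\alpha_t$ with $m_t$. Therefore
$$\mathcal W^p(m^\alpha_t,m_t)\le e(t),\qquad \sup_{s\le t}\mathcal W^p(\mu^\alpha_s,\mu_s)\le e(t)+C\kappa.\tag{8}$$

The processes $X$ and $Z$ are driven by the same control and the same Brownian motion. The Lipschitz condition, non-anticipativity, BDG and (8) give
$$\|X_t-Z_t\|_p^p\le C\kappa+C\int_h^te(s)\,ds .$$
With (7) and Gronwall's lemma, this gives $e(T)\le C\kappa$.

It remains to treat $m_s$ for $s\le h$. There $\mathcal W(m^\alpha_s,m_s)\le\mathcal W(\mu^\alpha_s,\mu_s)+\operatorname{diam}U$, so these times contribute at most $C(\kappa+h)\le C\kappa$ to $\Delta$. Now (8) completes the proof. ∎

**Corollary 6.** *Let $\nu_N\in\mathcal P$, and let $\Theta^N=(\mu^N,m^N)$ be flows with defects $R^N$. Suppose that:*

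- **(H1)** $\sup_N\mathbb E\sup_tM_q(\mu^N_t)<\infty$ *and* $\mathbb E\,\mathcal W^p(\nu_N,\mu^N_0)\to0$;
- **(H2)** $\lim_{h\to0}\sup_N\mathbb E\,w_h(\mu^N)^p=0$;
- **(H3)** $\mathbb E|R^N_t(f)|\to0$ *for each $t$ and each $f\in C_b^2$.*

*Then there are seeded controls $\alpha^N$ for the initial laws $\nu_N$, each equal to $u_0$ on some deterministic initial interval, such that $\mathbb E\Delta(\Theta^{\alpha^N},\Theta^N)\to0$.*

*Proof.* Fix $\varepsilon$ and $t$, and put $\phi_N(z)=\mathbb E|R^N_t(\gamma(z-\cdot))|$. With $\psi=\gamma+|\nabla\gamma|+|\nabla^2\gamma|$, we have
$$\phi_N\le C\,\psi*\mathbb E\Big[\mu^N_0+\mu^N_t+\int_0^t\mu^N_s\,ds\Big].$$
So $\sup_z\phi_N(z)$ and, by (H1), $\int|z|\phi_N(z)\,dz$ are bounded in $N$. Since $\phi_N\to0$ pointwise by (H3), it follows that $\mathbb Er^N_t=\int\phi_N\to0$.

Apply Proposition 5 to $\Theta^N$. Hölder's inequality gives
$$\mathbb E\big[M_*^{p/q}\rho^{1-p/q}\big]\le(\mathbb EM_*)^{p/q}(\mathbb E\rho)^{1-p/q}.$$
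Hence (H1) and (H2) imply $\limsup_{h\to0}\limsup_{N\to\infty}\mathbb E\kappa\le\varepsilon^p$. Thus $\inf_{\varepsilon,h}\mathbb E\kappa\to0$ as $N\to\infty$. ∎

## 5. Proof of Theorem 1(a)

Convexity and compactness are in Lemma 2. Fix $P\in\mathcal V(\nu)$.

**Step 1. $P$ is a limit of laws of flows.** Let $\tau=T/N$, $s_j=j\tau$ and $H_j=(\mu_{s_j\wedge\cdot},\Lambda|_{[0,s_j]})$. Each $H_j$ determines the earlier ones. Under $P$, the increments of $B$ after $s_j$ are independent of $(H_j,B_{s_j\wedge\cdot})$. So the conditional law of $H_j$ given $(H_{j-1},B)$ depends only on $(H_{j-1},B_{s_j\wedge\cdot})$.

Starting from $B$, sample successively from these conditional laws, using independent uniform variables $\eta_1,\dots,\eta_N$. This produces $(\mu,\Lambda,B)\sim P$ in such a way that $H_j$ is a function of $(\eta_1,\dots,\eta_j,B_{s_j\wedge\cdot})$.

Take further independent uniform variables $\eta'_1,\dots,\eta'_N$. For $t\in(s_{j-1},s_j]$, choose the disintegration $\Lambda_t$ as a Borel function of $(t,H_j)$, and put
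$$\hat m_t=\chi(\Lambda_t,\eta'_j).$$
The first marginal of $\hat m_t$ is $\mu_t$ outside a $dt\otimes d\mathbb P$-null set. Wherever this fails, and also for $t\le0$, put $\hat m_t=\mu_{t\vee0}\otimes\delta_{u_0}$. Now delay by one step:
$$\mu^N_t=\mu_{(t-\tau)\vee0},\qquad m^N_t=\hat m_{t-\tau}.$$
Because of the delay, $\Theta^N=(\mu^N,m^N)$ is a flow with seed $(\eta_j,\eta'_j)_{j\le N}$.

By (3), $\sup_t\mathcal W(\mu^N_t,\mu_t)\le\omega(\tau)$. Moreover, both $\Lambda$ and $\Lambda^N=\delta_{m^N_t}(dm)\,dt$ are carried by the compact set $\mathcal K$ from the proof of Lemma 2.

Let $\phi$ be Lipschitz on $\mathcal K$. Given $(\mu,\Lambda,B)$, the $N$ variables $\int_{s_{j-1}}^{s_j}\phi(t,\hat m_t)\,dt$ are independent and bounded by $\tau\|\phi\|_\infty$, and their means add up to $\langle\phi,\Lambda\rangle$. The delay changes their sum by $O(\tau)$. Hence
$$\mathbb E|\langle\phi,\Lambda^N-\Lambda\rangle|\le C_\phi N^{-1/2}.$$
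The $1$-Lipschitz functions on $\mathcal K$ vanishing at a given point are totally bounded in the uniform norm. So the expected $1$-Wasserstein distance between $\Lambda^N$ and $\Lambda$ tends to $0$. As $\mathcal K$ is bounded, $\mathbb E\,\mathcal W^p(\Lambda^N,\Lambda)\to0$ as well. Therefore $\mathrm{Law}\,\Theta^N\to P$.

**Step 2. Finite mixtures are dense.** The flows $\Theta^N$ satisfy (H1) and (H2) with $\nu_N=\nu$, by (3). They satisfy (H3) because $|R_t(f)|$ is bounded, continuous and zero $P$-almost surely. By Corollary 6, $P$ is a limit of mixtures of laws of $\Theta^\alpha$, where each $\alpha$ is a strong control equal to $u_0$ on an initial interval.

These mixtures can be taken finite. Cut the compact set $\mathcal V(\nu)$ into finitely many Borel pieces of small diameter, and replace all the components in a given piece by one of them. By convexity of $\mathcal W^p$, this moves the mixture by at most the largest diameter.

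**Step 3. When $\ell\ge1$, the common noise can do the mixing.** Consider a finite mixture $\sum_jc_j\,\mathrm{Law}\,\Theta^{\alpha_j}$, where every $\alpha_j$ equals $u_0$ on $[0,h]$. For $0<\delta\le h$, choose a partition into events $E^\delta_j\in\sigma(B_\delta)$ with probabilities $c_j$. Put $\alpha^\delta=\alpha_j$ on $E^\delta_j$.

This is a strong control, because the $\alpha_j$ agree up to time $\delta$. Since (1) is solved with $B$ frozen, $\Theta^{\alpha^\delta}=\Theta^{\alpha_j}$ on $E^\delta_j$. For continuous $\Phi$ with growth of order $p$, backward martingale convergence and Blumenthal's zero–one law give
$$\mathbb E\Phi(\Theta^{\alpha^\delta})=\sum_j\mathbb E\Big[1_{E^\delta_j}\,\mathbb E\big[\Phi(\Theta^{\alpha_j})\mid B_{\delta\wedge\cdot}\big]\Big]\ \xrightarrow[\delta\to0]{}\ \sum_jc_j\,\mathbb E\Phi(\Theta^{\alpha_j}).$$
By (T1), $\mathcal S(\nu)$ is dense in $\mathcal V(\nu)$.

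Finally, for every $\ell$, the functional $\mathcal J$ is affine and continuous on the compact set $\mathcal V(\nu)$. It therefore attains its maximum, and Step 2 gives $V_V(\nu)=V_S(\nu)$. ∎

## 6. Proof of Theorem 1(b)

Let $M=\sup_NM_q(\nu_N)$. Since $\mathcal V_M$ is compact and $\mathcal J$ is continuous,
$$Q_N\in\mathcal V_M\ \text{ and }\ \mathcal W(P_N,Q_N)\to0\quad\Longrightarrow\quad\mathcal J(P_N)-\mathcal J(Q_N)\to0.\tag{9}$$

**From $N$ agents to the mean field.** Take any sequence of $N$-agent laws $P_N$. The empirical pair $(\mu^N,m^N)$ is a flow with seed $(\xi^i,W^i)_{i\le N}$. It satisfies (H1) and (H2) by (4) and Lemma 3. Itô's formula gives
$$R^N_t(f)=\frac1N\sum_{i=1}^N\int_0^t\nabla f(X^i_s)^\top\sigma(s,X^i_s,\mu^N,m^N_s,\alpha^i_s)\,dW^i_s .$$
Hence $\mathbb E|R^N_t(f)|^2\le C\|\nabla f\|_\infty^2/N$, and (H3) holds.

Corollary 6 provides laws $Q_N\in\mathcal V(\nu_N)$ with $\mathcal J(Q_N)\le V_S(\nu_N)$ and $\mathcal W(P_N,Q_N)\to0$. Choosing $P_N$ to be $1/N$-optimal and using (9), we get
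$$\limsup_N\big(V^N(\nu^1,\dots,\nu^N)-V_S(\nu_N)\big)\le0 .$$

**From the mean field to $N$ agents.** This is the usual synchronous coupling. Let $\alpha$ be a strong control for $\nu_N$, with state $X$ and flow $\Theta=(\mu,m)$. Write $(X,\alpha)$ as a function of $(\xi,W,B)$, and let $(\hat X^i,\alpha^i)$ be the same function of $(\xi^i,W^i,B)$. Since $\nu^i\le N\nu_N$, these copies are well defined and satisfy
$$d\hat X^i_t=b(t,\hat X^i_t,\mu,m_t,\alpha^i_t)\,dt+\sigma(t,\hat X^i_t,\mu,m_t,\alpha^i_t)\,dW^i_t,\qquad \hat X_0^i=\xi^i .$$

Given $B$, the pairs $(\hat X^i_t,\alpha^i_t)$ are independent, and their laws have average $m_t$. Let $\hat\Theta=(\hat\mu,\hat m)$ be their empirical flow. By (3) and Lemma 3, $\mathbb E\,\mathcal W^p(\hat m_t,m_t)\le\delta_N(M')$ for each $t$. Using a time grid of mesh $h\le1$ to handle the supremum, we obtain
$$\mathbb E\Delta(\hat\Theta,\Theta)\le C\big(h^{-1}\delta_N(M')+\mathbb E\,w_h(\hat\mu)^p+\omega(h)^p\big).$$
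Let $N\to\infty$ and then $h\to0$. By (4), $\mathbb E\Delta(\hat\Theta,\Theta)\to0$, uniformly in $\alpha$.

Now let $X^i$ be the true $N$-agent states under the controls $\alpha^i$, with empirical flow $\Theta^N=(\mu^N,m^N)$. Put
$$e(t)=\frac1N\sum_i\mathbb E\sup_{s\le t}|X^i_s-\hat X^i_s|^p .$$
Both $\mathbb E\sup_{s\le t}\mathcal W^p(\mu^N_s,\hat\mu_s)$ and $\mathbb E\,\mathcal W^p(m^N_t,\hat m_t)$ are at most $e(t)$. The Lipschitz condition and BDG therefore give
$$e(t)\le C\int_0^te(s)\,ds+C\,\mathbb E\Delta(\hat\Theta,\Theta).$$
By Gronwall's lemma,
$$\mathbb E\Delta(\Theta^N,\Theta)\le C\,\mathbb E\Delta(\hat\Theta,\Theta)\to0\qquad\text{uniformly in }\alpha.\tag{10}$$
Choosing $\alpha$ to be $1/N$-optimal and using (9), we get
$$\liminf_N\big(V^N(\nu^1,\dots,\nu^N)-V_S(\nu_N)\big)\ge0 .$$
This completes the proof of Theorem 1. ∎

## 7. Convergence of optimizers

The same arguments give Proposition 3.4 of [1], again without non-degeneracy.

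**Corollary 7.** *In Theorem 1(b), suppose also that $\mathcal W(\nu_N,\nu)\to0$. Then every sequence $(P_N)$ of $N$-agent laws is relatively compact with limit points in $\mathcal V(\nu)$, and every rule in $\mathcal V(\nu)$ is the limit of such a sequence. Hence the limit points of asymptotically optimal sequences are optimal rules, and every optimal rule is the limit of an asymptotically optimal sequence.*

*Proof.* Section 6 gives $Q_N\in\mathcal V(\nu_N)$ with $\mathcal W(P_N,Q_N)\to0$. So Lemma 2 proves the first claim.

Let $P\in\mathcal V(\nu)$. The flows built in Step 1 of Section 5 also satisfy (H1) for the initial laws $\nu_N$. By Step 2 and (10), $P$ is a limit of finite mixtures of $N$-agent laws whose controls equal $u_0$ on an initial interval. Step 3, with $W^1$ in place of $B$, approximates each such mixture by a single $N$-agent law. There the states agree on $E^\delta_j$ by pathwise uniqueness. The last assertion follows from the continuity of $\mathcal J$. ∎
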